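\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Orbit spaces and complementation in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act on a metric space $M$ by isometries, with bounded orbits. We settle the complementation problem for the Lipschitz-free space $\F(M/G)$ and for its dual $\Lip_0(M/G)$, left open by the work of C\'uth and Doucha. We prove that a topological group is amenable exactly when $\Lip_0(M/G)$ is complemented in $\Lip_0(M)$ for all of its continuous actions of this kind. For the free spaces, amenability is not enough. Every complete separable metric space is the orbit space of a single isometry, with bounded orbits, of a space $M$ such that $\F(M)$ has the Schur and Radon--Nikod\'ym properties. Hence $\F(M/G)$ need not even be isomorphic to a subspace of $\F(M)$. For a suitable abelian group, this happens although $\F(M)$ is complemented in its bidual.
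\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{The motivation}

When a group acts by linear isometries on a reflexive Banach space, the invariant vectors form a complemented subspace. Reflexivity cannot be omitted: Shulman \cite{Sh} proved that every non-amenable discrete group has a representation whose space of invariant vectors is not complemented. One would like to know what happens in classical non-reflexive spaces, where the invariant vectors have a geometric meaning.

Spaces of Lipschitz functions are a natural test case. If $G$ acts by isometries on a metric space $M$, then the invariant elements of $\Lip_0(M)$ are the Lipschitz functions on the orbit space $M/G$, and the Lipschitz-free space $\F(M/G)$ is a quotient of $\F(M)$. A complementation result allows one to transfer properties from the spaces over $M$ to those over $M/G$, even though $M/G$ need not embed into $M$.

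This subject was developed by C\'uth and Doucha \cite{CD}. They proved that $\F(M/G)$ is complemented in $\F(M)$ when $G$ is compact and acts continuously. If the orbits are only bounded, and $G$ is amenable and either locally compact or SIN, they proved that $\Lip_0(M/G)$ is complemented in $\Lip_0(M)$. In this case they obtained the conclusion for the free spaces when $\F(M)$ is complemented in its bidual and certain further conditions hold. Their results leave three questions about actions with bounded orbits.
\begin{enumerate}[(Q1)]
\item Is $\F(M/G)$ always isomorphic to a complemented subspace of $\F(M)$, at least when $G$ is amenable?
\item Is this so when $G$ is amenable and $\F(M)$ is complemented in its bidual?
\item Is amenability needed for $\Lip_0(M/G)$ to be complemented in $\Lip_0(M)$?
\end{enumerate}
We answer all three.

In Section 2 we show that the complementation in (Q3) characterizes amenability, among all topological groups (Theorem \ref{amen}). The difficulty is that a bounded projection need not be positive, nor related in any way to the action, so an invariant mean cannot be read off from it directly. We recover one by testing the projection on bump functions over finite graphs of large girth. As a consequence, Shulman's theorem extends from discrete groups to dual representations of arbitrary topological groups.

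In Section 3 we answer (Q1) negatively, already for $G=\Z$. Every complete separable metric space has the form $M/\Z$, where the orbits are bounded and $\F(M)$ has the Schur and Radon--Nikod\'ym properties (Theorem \ref{single}). So $\F(M/\Z)$ may contain every separable Banach space while $\F(M)$ does not contain $L_1$. The spaces $M$ come from homology covers of weighted graphs. Such covers, and their relation with $\ell_1$, were used in coarse geometry by Arzhantseva, Guentner and \v Spakula \cite{AGS}. We pass from the geometry of $M$ to that of $\F(M)$ by a theorem of Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP}. A variant of the construction, together with a duality theorem of Kalton \cite{Ka}, gives a negative answer to (Q2) (Theorem \ref{bidual}).

In the last section we return to (Q3) for free groups. There $\Lip_0(M/G)$ may fail to be isomorphic to any complemented subspace of $\Lip_0(M)$.

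\subsection{Notation}

Scalars are real. For a metric space $(M,d)$ with base point $o$, we write $\Lip_0(M)$ for the space of Lipschitz functions vanishing at $o$, normed by the Lipschitz constant. The Lipschitz-free space $\F(M)$ is the closed linear span of the evaluations $\delta_x$ in $\Lip_0(M)^*$, and $\F(M)^*=\Lip_0(M)$. Up to isometry it does not depend on the base point, and it does not change when $M$ is completed. If $M'\subseteq M$, then $\F(M')$ is isometric to a subspace of $\F(M)$. Also $\F([0,1])=L_1$. See \cite{GK,We} for these facts.

A \emph{bounded action} of a topological group $G$ on $M$ is an action by isometries such that each map $g\mapsto gx$ is continuous and has bounded range. The \emph{orbit space} $M/G$ is the metric space associated to the pseudometric
$$d_G(x,y)=\inf_{g\in G}d(gx,y).$$
Its points are the orbit closures. Composition with the quotient map identifies $\Lip_0(M/G)$ isometrically with the subspace of $G$-invariant functions of $\Lip_0(M)$, and we always make this identification.

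If $M$ has diameter at most $1$, then $M^+$ denotes $M$ together with a new base point $o$, at distance $1$ from all other points and fixed by any group acting on $M$. Thus $\Lip_0(M^+)$ is the space of Lipschitz functions on $M$ with the norm $\max\{\|f\|_\infty,\Lip(f)\}$.

\section{Invariant Lipschitz functions and amenability}

Let $G$ be a topological group. For $\varphi:G\to\R$ and $s\in G$, put $R_s\varphi(g)=\varphi(gs)$. Let $\U(G)$ be the space of bounded functions $\varphi$ such that $\|R_s\varphi-\varphi\|_\infty\to0$ as $s\to1$. It is a Banach lattice, on which each $R_s$ is an isometric lattice automorphism. The group $G$ is \emph{amenable} when there is a mean on $\U(G)$ invariant under all the $R_s$. This is the usual definition, composed with the inversion of $G$.

\subsection{Averaging}

We begin with the positive result, which is in \cite{CD} for locally compact and for SIN groups. The standard averaging argument covers all amenable groups.

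\begin{proposition}\label{average}
For every bounded action of an amenable topological group $G$ on $M$, the space $\Lip_0(M/G)$ is $1$-complemented in $\Lip_0(M)$.
\end{proposition}

\begin{proof}
Let $m$ be an invariant mean. For $f\in\Lip_0(M)$ and $x\in M$, put $f_x(g)=f(gx)$. This function is bounded, $R_sf_x=f_{sx}$, and $\|f_x-f_y\|_\infty\le\|f\|\,d(x,y)$. In particular $f_x\in\U(G)$. The formula $Pf(x)=m(f_x)-m(f_o)$ therefore defines an invariant element of $\Lip_0(M)$ with $\|Pf\|\le\|f\|$. If $f$ is invariant, then $Pf=f$.
\end{proof}

For the converse we use a well-known form of non-amenability, a variant of Dixmier's criterion \cite{Di}.

\begin{lemma}\label{dixmier}
If $G$ is not amenable, then for every $\vep>0$ there are $\varphi_1,\dots,\varphi_k\in\U(G)$ and $s_1,\dots,s_k\in G$ such that
$$\Big\|1-\sum_{i=1}^k(\varphi_i-R_{s_i}\varphi_i)\Big\|_\infty\le\vep.$$
\end{lemma}

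\begin{proof}
Otherwise the Hahn--Banach theorem gives a non-zero functional $m$ on $\U(G)$ with $m\circ R_s=m$ for all $s$. Since the $R_s$ are lattice automorphisms, the modulus $|m|$ is invariant too. Then $|m|/|m|(1)$ is an invariant mean.
\end{proof}

\subsection{Test functions}

Let $\mathbb F_k$ be the free group on $t_1,\dots,t_k$, with word length $|\cdot|$. For $\xi:\mathbb F_k\to\R$, we write
$$(\lambda_i\xi)(w)=\xi(t_i^{-1}w),\qquad(\rho_i\xi)(w)=\xi(wt_i).$$
We need a bump function whose mixed differences are of second order.

\begin{lemma}\label{bump}
For every $\eta>0$ there is a finitely supported $\chi:\mathbb F_k\to[0,1]$ such that $\chi(1)=1$ and, for all $i,j$,
$$\|(\lambda_j-1)\chi\|_\infty\le\eta,\qquad\|(\rho_i-1)\chi\|_\infty\le\eta,\qquad\|(\lambda_j-1)(\rho_i-1)\chi\|_\infty\le\eta^2.$$
\end{lemma}

\begin{proof}
Let $h(u)=\max\{0,1-u^2\}^2$. Then $|h'|\le2$, the derivative $h'$ is $8$-Lipschitz, and $0\le1-h(u)\le2u^2$. Put $r=5/\eta$ and $\chi(w)=h(|w|/r)$. The first two quantities are at most $2/r\le\eta$. For the third we must estimate
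$$\Delta=\chi(t_j^{-1}wt_i)-\chi(t_j^{-1}w)-\chi(wt_i)+\chi(w).$$
If $|w|\ge2$, the two multiplications affect opposite ends of the reduced word $w$. The four lengths are then $|w|+\alpha+\beta$, $|w|+\alpha$, $|w|+\beta$ and $|w|$, for some $\alpha,\beta\in\{-1,1\}$, and so $|\Delta|\le8/r^2$. If $|w|\le1$, the four lengths are at most $3$, $2$, $2$ and $1$, and so $-20/r^2\le\Delta\le16/r^2$. In both cases $|\Delta|\le\eta^2$.
\end{proof}

Fix homomorphisms $s:\mathbb F_k\to G$ and $\sigma:\mathbb F_k\to V$, where $V$ is a finite group, and write $s_i=s(t_i)$, $\sigma_i=\sigma(t_i)$. The set $G\times V$ carries a left action of $G$ and a right action of $\mathbb F_k$, which commute:
$$g'(g,x)=(g'g,x),\qquad(g,x)w=(gs(w),x\sigma(w)).$$

\begin{definition}[Test function]
Given a finitely supported $\xi:\mathbb F_k\to\R$, a function $\varphi\in\U(G)$ and a point $v\in V$, we define $T(\xi,\varphi,v):G\times V\to\R$ by
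$$T(\xi,\varphi,v)(g,x)=\sum_{w\,:\,x\sigma(w)=v}\xi(w)\,\varphi(gs(w)).$$
\end{definition}

This expression is linear in $\xi$ and in $\varphi$. For fixed $x$ it belongs to $\U(G)$ as a function of $g$.

\begin{lemma}\label{test}
The following hold.
\begin{enumerate}[\rm(1)]
\item If $\sigma$ is injective on the support of $\xi$, then $\|T(\xi,\varphi,v)\|_\infty\le\|\xi\|_\infty\|\varphi\|_\infty$.
\item $T(\xi,\varphi,v)(\omega t_j)=T(\lambda_j\xi,\varphi,v)(\omega)$ for all $\omega\in G\times V$.
\item $T(\xi,\varphi,v\sigma_i)=T(\rho_i\xi,R_{s_i}\varphi,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the sum has at most one non-zero term. For (2), substitute $w'=t_jw$ in the sum. For (3), substitute $w=w't_i$.
\end{proof}

\subsection{A characterization of amenability}

\begin{theorem}\label{amen}
The following are equivalent for a topological group $G$.
\begin{enumerate}[\rm(1)]
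\item $G$ is amenable.
\item For every bounded action of $G$ on a metric space $M$, the space $\Lip_0(M/G)$ is $1$-complemented in $\Lip_0(M)$.
\item For every bounded action of $G$ on a bounded metric space $M$, fixing the base point, the space $\Lip_0(M/G)$ is complemented in $\Lip_0(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{average} shows that (1) implies (2), and clearly (2) implies (3). We assume that $G$ is not amenable, and construct a space $M$ for which (3) fails. It has one block for each integer $n\ge2$.

Fix $n$. Take $\varphi_1,\dots,\varphi_k$ and $s_1,\dots,s_k$ from Lemma \ref{dixmier}, so that
$$\psi=1-\sum_{i=1}^k(\varphi_i-R_{s_i}\varphi_i)\quad\text{satisfies}\quad\|\psi\|_\infty\le1/n.$$
Choose $\eta>0$ with $\eta\sum_i\|\varphi_i\|_\infty\le1/n$, and let $\chi$ be given by Lemma \ref{bump}. Let $W\subseteq\mathbb F_k$ be a finite set containing the supports of $\chi$ and of all the functions $\lambda_j\chi$, $\rho_i\chi$ and $\lambda_j\rho_i\chi$. Free groups are residually finite, so there is a homomorphism $\sigma$ from $\mathbb F_k$ to a finite group $V$ which is injective on $W$. Define $s:\mathbb F_k\to G$ by $s(t_i)=s_i$, and put $\Omega_n=G\times V$.

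Consider the finite sets
$$\Xi=\{\chi\}\cup\{\eta^{-1}(\rho_i-1)\chi:i\le k\},\qquad\Phi=\{1,\psi\}\cup\{\varphi_i,R_{s_i}\varphi_i:i\le k\}.$$
Let $\mathcal T_n$ be the finite family of all functions $T(\xi,\varphi,v)/\|\varphi\|_\infty$ with $\xi\in\Xi$, $\varphi\in\Phi\setminus\{0\}$ and $v\in V$. Each $\xi\in\Xi$ satisfies $\|\xi\|_\infty\le1$ and $\|(\lambda_j-1)\xi\|_\infty\le\eta$. Hence Lemma \ref{test} (1) and (2) give
\begin{equation}\label{adm}
|f(\omega)|\le1\quad\text{and}\quad|f(\omega t_j)-f(\omega)|\le\eta\qquad(f\in\mathcal T_n,\ \omega\in\Omega_n,\ j\le k).
\end{equation}

Now let $\Omega$ be the disjoint union of all the $\Omega_n$ and of a point $o$ fixed by $G$. Extend each $f\in\mathcal T_n$ by $0$ outside $\Omega_n$, and put
$$d(\omega,\omega')=\sup\Big\{|f(g\omega)-f(g\omega')|\,:\,g\in G,\ f\in\bigcup_n\mathcal T_n\Big\}.$$
This is a $G$-invariant pseudometric, bounded by $2$. Let $M$ be the associated metric space, with base point $o$. If $\omega=(g_0,x)\in\Omega_n$ and $h\in G$, then
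$$d(h\omega,\omega)=\max_{f\in\mathcal T_n}\|R_{g_0^{-1}hg_0}f(\cdot,x)-f(\cdot,x)\|_\infty,$$
which tends to $0$ as $h\to1$. So we have a bounded action of $G$ on $M$. By the definition of $d$, every $f\in\bigcup_n\mathcal T_n$ defines an element of the unit ball of $\Lip_0(M)$.

Suppose that $P$ is a bounded projection of $\Lip_0(M)$ onto the invariant functions, and let $C=\|P\|$. We fix $n$ again and use the notation of the $n$-th block. For $f\in\Lip_0(M)$, the value of $Pf$ at $(g,x)\in\Omega_n$ does not depend on $g$, and we denote it by $Pf(x)$. By \eqref{adm}, and because the two actions commute, $d(\omega,o)\le1$ and $d(\omega t_i,\omega)\le\eta$ for $\omega\in\Omega_n$. Therefore
\begin{equation}\label{proj}
|Pf(x)|\le C\|f\|,\qquad|Pf(x\sigma_i)-Pf(x)|\le C\eta\|f\|\qquad(x\in V).
\end{equation}
Define a linear functional on the span of $\Phi$ by
$$\nu(\varphi)=\frac1{|V|}\sum_{v\in V}PT(\chi,\varphi,v)(v).$$
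The function $T(\chi,1,v)$ is $G$-invariant, hence fixed by $P$, and its value at $v$ is $\chi(1)=1$. So $\nu(1)=1$. By \eqref{proj} we also have $|\nu(\psi)|\le C\|\psi\|_\infty\le C/n$.

\begin{claim}
For each $i\le k$, $|\nu(\varphi_i)-\nu(R_{s_i}\varphi_i)|\le2C\eta\|\varphi_i\|_\infty$.
\end{claim}

\begin{proof}[Proof of Claim]
For $v\in V$, put $f_v=T(\chi,\varphi_i,v\sigma_i)$ and $f'_v=T(\chi,R_{s_i}\varphi_i,v)$. Since $v\mapsto v\sigma_i$ permutes $V$,
$$\nu(\varphi_i)-\nu(R_{s_i}\varphi_i)=\frac1{|V|}\sum_{v\in V}\big(Pf_v(v\sigma_i)-Pf_v(v)\big)+\frac1{|V|}\sum_{v\in V}P(f_v-f'_v)(v).$$
In $\Lip_0(M)$ we have $\|f_v\|\le\|\varphi_i\|_\infty$. By Lemma \ref{test} (3),
$$f_v-f'_v=T((\rho_i-1)\chi,R_{s_i}\varphi_i,v),$$
and so $\|f_v-f'_v\|\le\eta\|\varphi_i\|_\infty$ by the choice of $\mathcal T_n$. By \eqref{proj}, each of the two averages has absolute value at most $C\eta\|\varphi_i\|_\infty$.
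\end{proof}

It follows that
$$1=\nu(1)=\nu(\psi)+\sum_{i=1}^k\big(\nu(\varphi_i)-\nu(R_{s_i}\varphi_i)\big)\le\frac{3C}n.$$
Since $n$ is arbitrary, this is a contradiction.
\end{proof}

The theorem has a purely linear consequence. For discrete groups, the existence of a representation with an uncomplemented space of invariant vectors is due to Shulman \cite{Sh}.

\begin{corollary}
A topological group $G$ is amenable if and only if, for every strongly continuous isometric representation of $G$ on a Banach space $X$, the invariant functionals form a complemented subspace of $X^*$.
\end{corollary}

\begin{proof}
If $m$ is an invariant mean, then $\langle Px^*,x\rangle=m(g\mapsto\langle x^*,gx\rangle)$ defines a contractive projection onto the invariant functionals. Conversely, an action as in Theorem \ref{amen} (3) induces a strongly continuous isometric representation on $X=\F(M)$, by $g\delta_x=\delta_{gx}$. Its space of invariant functionals is $\Lip_0(M/G)$.
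\end{proof}

\section{Free spaces over orbit spaces}

All groups in this section are discrete and abelian, hence amenable. By Proposition \ref{average}, an obstruction to (Q1) cannot be found in the duals. We find one in the Radon--Nikod\'ym property.

A metric space is \emph{purely $1$-unrectifiable} when it contains no bi-Lipschitz image of a compact subset of $\R$ of positive measure. This is a local property: it holds as soon as every point has a purely $1$-unrectifiable neighbourhood. We use the following result from \cite{AGPP}.

\begin{theorem}[Aliaga, Gartland, Petitjean, Proch\'azka]\label{agpp}
If $M$ is complete and purely $1$-unrectifiable, then $\F(M)$ has the Schur and Radon--Nikod\'ym properties. In particular it contains no isomorphic copy of $L_1$.
\end{theorem}

\subsection{Integral chains}

Let $(N,d_N)$ be a separable metric space and $D$ a countable dense subset of it. Orient the complete graph on $D$ arbitrarily, and let $e_1,e_2,\dots$ be its edges. If $e_k$ goes from $x$ to $y$, give it the length $\ell_k=d_N(x,y)$, and put $\partial e_k=[y]-[x]$ in the free abelian group on $D$.

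\begin{definition}[Chains]
We denote by $A$ the group of finite sums $a=\sum_ka_ke_k$ with integer coefficients. We put
$$\|a\|=\sum_k|a_k|\ell_k,\qquad\partial a=\sum_ka_k\,\partial e_k.$$
We denote by $\Lambda$ the set of all integer sequences $a=(a_k)$ with $\|a\|<\infty$.
\end{definition}

So $\Lambda$ is the closure of $A$ in a weighted $\ell_1$-space. Pairing $\partial a$ with the $1$-Lipschitz function $d_N(x,\cdot)$ shows that, for $a\in A$,
\begin{equation}\label{length}
\partial a=[y]-[x]\quad\Longrightarrow\quad d_N(x,y)\le\|a\|.
\end{equation}

\begin{lemma}\label{lattice}
The space $\Lambda$ is purely $1$-unrectifiable.
\end{lemma}

\begin{proof}
Let $K\subseteq\R$ be compact of positive measure, and let $\gamma:K\to\Lambda$ be Lipschitz. Extend $\gamma$ affinely on the gaps of $K$, to a Lipschitz curve in the weighted $\ell_1$-space. That space has the Radon--Nikod\'ym property, so the curve is differentiable at some non-isolated point $t$ of $K$. Each coordinate of $\gamma$ is continuous and integer valued on $K$, hence constant on $K$ near $t$. Therefore $\gamma'(t)=0$, and $\gamma$ is not bi-Lipschitz on $K$.
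\end{proof}

\subsection{The orbits of a single isometry}

\begin{theorem}\label{single}
Let $N$ be a complete separable metric space. There are a complete separable metric space $M$ and an action of $\Z$ on $M$ by isometries such that
\begin{enumerate}[\rm(1)]
\item every orbit has diameter at most $1$;
\item $M/\Z$ is isometric to $N$;
\item $\F(M)$ has the Schur and Radon--Nikod\'ym properties.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose positive integers $c_k$ inductively so that $c_k>\sum_{j<k}2c_j/\ell_j$, and define a homomorphism $c:A\to\Z$ by $c(a)=\sum_ka_kc_k$. If $0<\|a\|\le2$, then $|a_j|\le2/\ell_j$ for all $j$. Considering the last non-zero coordinate of $a$, we get
\begin{equation}\label{kernel}
0<\|a\|\le2\quad\Longrightarrow\quad c(a)\ne0.
\end{equation}

Let $M_0=\Z\times D$, and let $\pi:M_0\to D$ be the second coordinate. We say that $a\in A$ \emph{joins} $(m,x)$ to $(n,y)$ when $\partial a=[y]-[x]$ and $c(a)=n-m$. By \eqref{kernel}, at most one chain of norm at most $1$ joins a given point to another. Let $\varrho(u,v)\in[0,\infty]$ be the infimum of the norms of the chains joining $u$ to $v$. Since chains can be added and negated, $\varrho$ is symmetric and satisfies the triangle inequality. By the uniqueness just noted, $\varrho(u,v)>0$ when $u\ne v$. So
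$$d(u,v)=\max\big\{d_N(\pi u,\pi v),\ \min\{1,\varrho(u,v)\}\big\}$$
is a metric on $M_0$. The group $\Z$ acts isometrically by translation of the first coordinate, with orbits of diameter at most $1$. Let $M$ be the completion of $M_0$. The action extends to $M$, and (1) holds.

(2): Let $u=(m,x)\in M_0$ and $y\in D$. There is a chain $a$, equal to $0$ or to some $\pm e_k$, with $\partial a=[y]-[x]$ and $\|a\|=d_N(x,y)$. Then $v=(m+c(a),y)$ satisfies
\begin{equation}\label{lift}
\pi v=y\quad\text{and}\quad d(u,v)=d_N(\pi u,y).
\end{equation}
The orbits in $M_0$ are the fibres of $\pi$, so $d_\Z(u,v)=d_N(\pi u,\pi v)$ for all $u,v\in M_0$. The map $\pi$ extends to a $1$-Lipschitz map from $M$ to $N$, and this equality persists by continuity.

It remains to see that $\pi:M\to N$ is onto. Given $x\in N$, choose $x_j\in D$ tending to $x$, with $\sum_jd_N(x_j,x_{j+1})<\infty$. By \eqref{lift} there are $u_j\in M_0$ with $\pi u_j=x_j$ and $d(u_j,u_{j+1})=d_N(x_j,x_{j+1})$. They converge to a point of $M$ whose image is $x$.

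(3): Fix $u\in M_0$, and let $B$ be the open ball of $M$ with centre $u$ and radius $1/2$. For $v\in B\cap M_0$, let $a(v)$ be the chain of norm less than $1/2$ joining $u$ to $v$. If $v,v'\in B\cap M_0$, then $a(v')-a(v)$ joins $v$ to $v'$ and has norm less than $1$. By uniqueness, $\varrho(v,v')=\|a(v')-a(v)\|$. Together with \eqref{length}, this gives
$$d(v,v')=\|a(v')-a(v)\|.$$
Since $B\cap M_0$ is dense in $B$, the ball $B$ embeds isometrically into $\Lambda$. Such balls cover $M$, so $M$ is purely $1$-unrectifiable by Lemma \ref{lattice}. Now apply Theorem \ref{agpp}.
\end{proof}

\begin{corollary}\label{noembed}
There is a bounded action of $\Z$ on a complete separable space $M$, of diameter at most $1$, such that $\F(M/\Z)$ is not isomorphic to any subspace of $\F(M)$.
\end{corollary}

\begin{proof}
Take $N=[0,1]$ in the construction above. Then $M$ has diameter at most $1$, and $\F(M/\Z)=L_1$.
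\end{proof}

\begin{remark}
By Godefroy and Kalton \cite[Theorem 3.1]{GK}, a separable Banach space $X$ is isometric to a subspace of $\F(X)$. Taking $N=C[0,1]$, we obtain a space $M$ such that $\F(M)$ has the Schur property, while $\F(M/\Z)$ contains every separable Banach space isometrically. Nevertheless $\F(M/\Z)^*$ is $1$-complemented in $\F(M)^*$, by Proposition \ref{average}.
\end{remark}

\subsection{Free spaces complemented in their bidual}

We turn to (Q2). A function $f\in\Lip_0(K)$ is \emph{little Lipschitz} when $|f(x)-f(y)|/d(x,y)\to0$ uniformly as $d(x,y)\to0$. The next result is \cite[Theorem 6.2]{Ka}.

\begin{theorem}[Kalton]\label{kalton}
Let $K$ be a bounded, complete, separable pointed metric space, and let $\tau$ be a compact metrizable topology on $K$. Let $Z\subseteq\Lip_0(K)$ be the space of $\tau$-continuous little Lipschitz functions. Assume that
$$d(x,y)=\sup\{f(x)-f(y):f\in Z,\ \|f\|\le1\}\qquad(x,y\in K).$$
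Then $\F(K)=Z^*$ under the natural duality.
\end{theorem}

We shall also decompose functionals along annuli, as Kalton does in \cite[Section 4]{Ka}. For integers $k\ge0$, let $\theta_k(t)=\max\{0,1-|t-k|\}$. For $t,t'\ge0$ we have
\begin{equation}\label{theta}
\sum_k\theta_k(t)=1,\qquad\sum_k|\theta_k(t)-\theta_k(t')|\le2|t-t'|.
\end{equation}

\begin{theorem}\label{bidual}
There is a bounded action of a countable abelian group $G$ on a bounded, complete, separable space $M$ such that $\F(M)$ is complemented in its bidual, and $\F(M/G)$ is not isomorphic to any subspace of $\F(M)$.
\end{theorem}

\begin{proof}
Take $N=[0,1]$ and $D=\mathbb Q\cap[0,1]$. Let $L$ be the set of $a\in\Lambda$ with all coordinates in $\{0,1\}$, with the complete metric $d(a,b)=\min\{1,\|a-b\|\}$. We view the elements of $L$ as sets of edges. Then $L$ is an abelian group under symmetric difference, and $d$ is invariant. Let $G$ be the subgroup of finite sets of edges in which every vertex has even degree. It acts on $L$ by translation. Put $M=L^+$ and $X=\F(M)$.

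The space $M$ is locally isometric to a subset of $\Lambda$. So $X$ does not contain $L_1$, by Lemma \ref{lattice} and Theorem \ref{agpp}. For $x\in D\setminus\{0\}$, let $a^x\in L$ consist of the edge between $0$ and $x$, and let $a^0$ be empty. For $x\ne y$, the coset of $G$ containing the symmetric difference of $a^x$ and $a^y$ consists of the finite sets of edges whose vertices of odd degree are exactly $x$ and $y$. Each such set contains a path from $x$ to $y$, and one of them is a single edge. Hence $d_G(a^x,a^y)=|x-y|$. Thus $D$ embeds isometrically into $M/G$, and $\F(M/G)$ contains $\F(D)=L_1$.

It remains to prove that $X$ is complemented in $X^{**}$. Let $p_n:M\to M$ fix $o$ and, on $L$, replace all coordinates after the $n$-th by $0$. These maps are $1$-Lipschitz and converge pointwise to the identity. Let
$$Y=\{f\in\Lip_0(M):f=f\circ p_n\text{ for some }n\}.$$
For $f\in\Lip_0(M)$, the functions $f\circ p_n$ have norm at most $\|f\|$ and converge to $f$ in the weak$^*$ topology. So $Y$ is $1$-norming for $X$, and we may regard $X$ as a closed subspace of $Y^*$. It is enough to find a bounded projection of $Y^*$ onto $X$, since we can then compose it with the restriction map $X^{**}\to Y^*$. For $r>0$, put $K_r=\{a\in L:\|a\|\le r\}\cup\{o\}$.

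\begin{claim}
If $\mu\in Y^*$ annihilates every $f\in Y$ that vanishes on $K_r$, then $\mu\in X$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\tau$ be the topology of coordinatewise convergence on $K_r$, with $o$ isolated. It is compact and metrizable. The restriction to $K_r$ of an element of $Y$ is $\tau$-continuous. It is also little Lipschitz, being constant on all balls of some fixed radius. As $Y$ is $1$-norming, Theorem \ref{kalton} applies, and $\F(K_r)=Z^*$. The restrictions of the elements of $Y$ separate the points of $Z^*$, so they are dense in $Z$.

Let $f=f\circ p_n\in Y$, and assume that $f|_{K_r}$ has norm at most $1$. Extend $f|_{K_r}$ to some $f'\in\Lip_0(M)$ of norm at most $1$. Since $p_n(K_r)\subseteq K_r$, the function $f'\circ p_n\in Y$ agrees with $f$ on $K_r$. Therefore $|\mu(f)|=|\mu(f'\circ p_n)|\le\|\mu\|$. So $\mu$ induces a bounded functional on $Z$, that is, it agrees on $Y$ with an element of $\F(K_r)\subseteq X$.
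\end{proof}

Put $\theta_{k,n}(a)=\theta_k(\|p_na\|)$ for $a\in L$, and $\theta_{k,n}(o)=0$. If $f_0,\dots,f_m$ are in the unit ball of $Y$, then $F=\sum_{k\le m}\theta_{k,n}f_k$ belongs to $Y$ and $\|F\|_\infty\le1$. Moreover \eqref{theta} gives $|F(a)-F(b)|\le3\|a-b\|$ for $a,b\in L$. Hence
\begin{equation}\label{three}
\Big\|\sum_{k\le m}\theta_{k,n}f_k\Big\|\le3.
\end{equation}
Fix a free ultrafilter $\mathcal V$ on $\mathbb N$. For $\mu\in Y^*$ and $k\ge0$, define
$$\mu_k(f)=\lim_{n\to\mathcal V}\mu(\theta_{k,n}f)\qquad(f\in Y).$$
By \eqref{three}, $\mu_k\in Y^*$ and $\sum_k\|\mu_k\|\le3\|\mu\|$.

Suppose that $f=f\circ p_m$ vanishes on $K_{k+1}$, and let $n\ge m$. If $\theta_{k,n}(a)\ne0$, then $p_na\in K_{k+1}$, and so $f(a)=f(p_na)=0$. Thus $\theta_{k,n}f=0$, and $\mu_k(f)=0$. By the claim, $\mu_k\in X$.

Consequently $P\mu=\sum_k\mu_k$ defines an operator from $Y^*$ to $X$ of norm at most $3$. If $\mu=\delta_a$ with $a\in L$, then $\mu_k=\theta_k(\|a\|)\delta_a$, and so $P\delta_a=\delta_a$. Hence $P$ is a projection onto $X$.
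\end{proof}

\section{Free groups: an isomorphic obstruction}

Theorem \ref{amen} concerns the natural copy of $\Lip_0(M/G)$ inside $\Lip_0(M)$. For free groups, every other copy can be excluded as well. We replace homology covers by universal covers, and use the familiar description of Lipschitz functions on a tree by their slopes (see \cite{Go}).

\begin{proposition}\label{free}
There is a bounded action of a countable free group $G$ on a bounded countable metric space $M$ such that $\Lip_0(M/G)$ is not isomorphic to any complemented subspace of $\Lip_0(M)$.
\end{proposition}

\begin{proof}
Let $N$ be a square of diameter $1$ in the Euclidean plane, and $D$ a countable dense subset of it. Let $S$ be the vertex set of the universal covering tree of the weighted complete graph on $D$, and let $\varrho$ be its path metric. The fundamental group $G$ of that graph is free and countable, and acts on $S$ by deck transformations. Give $S$ the metric $\min\{1,\varrho\}$, and put $M=S^+$. Then $M/G=D^+$.

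We first show that $\Lip_0(M)$ is isomorphic to a complemented subspace of some $\ell_\infty(I)$. Let $h$ be the $\varrho$-distance to a fixed root. For $k\ge0$, let $\mathcal C_k$ be the set of connected components of the subgraph spanned by $\{u\in S:|h(u)-k|<2\}$. Each $C\in\mathcal C_k$ is a subtree of $\varrho$-diameter at most $8$, because along a geodesic $h$ first decreases and then increases.

Let $X_C$ be the space of $\varrho$-Lipschitz functions on $C$, with the norm $\max\{\|f\|_\infty,\Lip(f)\}$. Recording the value of $f$ at one vertex and its slopes on all edges gives an isomorphism of $X_C$ onto a space $\ell_\infty(I_C)$. This isomorphism has norm at most $1$, and its inverse has norm at most $9$. So the $\ell_\infty$-sum $E$ of the spaces $X_C$, over all $k$ and all $C\in\mathcal C_k$, is isomorphic to some $\ell_\infty(I)$.

Restriction to the components defines a contraction $J:\Lip_0(M)\to E$. In the other direction, given $f=(f_{k,C})\in E$ and $u\in S$, put
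$$Qf(u)=\sum_{k\,:\,|h(u)-k|<2}\theta_k(h(u))\,f_{k,C_k(u)}(u),$$
where $C_k(u)\in\mathcal C_k$ is the component containing $u$. Assume $\|f\|\le1$, so that $|Qf|\le1$. Let $u$ and $v$ be adjacent. Since $\varrho(u,v)\le1$, they lie in the same element of $\mathcal C_k$ whenever $\theta_k(h(u))$ or $\theta_k(h(v))$ is non-zero. By \eqref{theta}, $|Qf(u)-Qf(v)|\le3\varrho(u,v)$. Summing along geodesics, we see that $Q:E\to\Lip_0(M)$ has norm at most $3$. As $QJ$ is the identity, $\Lip_0(M)$ is isomorphic to a complemented subspace of $E$.

Suppose now that $\Lip_0(M/G)$ were isomorphic to a complemented subspace of $\Lip_0(M)$. Then its dual would embed into $\ell_\infty(I)^*$, which is an $L_1$-space. But this dual contains $\F(D)=\F(N)$, and Naor and Schechtman \cite{NS} proved that the free space over a planar square does not embed isomorphically into an $L_1$-space.
\end{proof}

\begin{remark}
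These examples pass to larger discrete groups. Let a subgroup $H$ of $G$ act on a space $M$ of diameter at most $1$. The induced $G$-space $\widetilde M=(G\times M)/H$ is a disjoint union of copies of $M$, which we place at mutual distance $1$. Then $\widetilde M/G=M/H$. Completeness and pure $1$-unrectifiability pass from $M$ to $\widetilde M$, and $\Lip_0(\widetilde M^+)$ is isomorphic to an $\ell_\infty$-sum of copies of $\Lip_0(M^+)$.

So $\F(M/G)$ can fail to embed into $\F(M)$ for every discrete group with an element of infinite order. Likewise, the obstruction of Proposition \ref{free} occurs for every discrete group containing $\mathbb F_2$.
\end{remark}

We do not know whether the obstruction of Proposition \ref{free} occurs for every non-amenable group, nor exactly which infinite torsion groups admit an action as in Corollary \ref{noembed}.

\end{document}
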